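\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{a4wide}
\usepackage{hyperref}

\newcommand{\IO}{\int_\Omega}
\newcommand{\IB}{\int_{\partial\Omega}}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\HP}{\mathcal P}
\newcommand{\bv}{\mathbf v}
\newcommand{\bu}{\mathbf u}
\newcommand{\bg}{\mathbf g}
\newcommand{\bk}{\mathbf k}
\newcommand{\bmm}{\mathbf m}
\newcommand{\bn}{\mathbf n}
\newcommand{\bz}{\mathbf z}
\newcommand{\bF}{\mathbf F}
\newcommand{\bG}{\mathbf G}
\newcommand{\bt}{\boldsymbol\tau}
\newcommand{\bp}{\boldsymbol\varphi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
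\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{On steady compressible flow without vacuum:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of {\L}asica: if the pressure tends to $-\infty$ at vacuum, the steady barotropic Navier--Stokes system with slip conditions in a bounded planar $C^2$ domain has a weak solution whose density is bounded and separated from zero. The proof needs no cut-off of the density. It consists of one $L^p$ estimate, one fixed point argument and one weak limit, and the pointwise bounds are derived for the exact solution. We also point out two provisos which the original statement requires, and show by examples that they cannot be removed.
\end{abstract}

\section{Introduction}

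Let $\Omega\subset\R^2$ be a bounded domain. The density $\varrho$ and velocity $\bv$ of a steady barotropic flow in $\Omega$, driven by forces $\bF$ and $\bG$, obey
\begin{equation}\label{NS}
\dv(\varrho\bv\otimes\bv)=\dv\mathbb T+\varrho\bF+\bG,\qquad \dv(\varrho\bv)=0 .
\end{equation}
Here $\mathbb T=2\mu\D(\bv)+(\nu\dv\bv-\pi(\varrho))\mathbb I$ is the Newtonian stress, $\D(\bv)$ is the symmetric gradient, and $\mu,\nu$ are constant viscosities. We are interested in pressure laws with
\begin{equation}\label{sing}
\pi(s)\to-\infty\quad\text{as }s\to0^+ .
\end{equation}
{\L}asica \cite{la} showed that such a singularity, however weak, yields solutions which stay away from vacuum. Our purpose is to prove this in a simpler way.

\subsection{Discussion of the theory}

The existence theory for \eqref{NS} with large data goes back to Lions \cite{li2}; see also \cite{no,ns}. It rests on the good behaviour of the effective viscous flux
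\begin{equation}\label{G}
G=\pi(\varrho)-\lambda\dv\bv,\qquad \lambda=2\mu+\nu .
\end{equation}
For slip conditions, Mucha and Pokorn\'y \cite{mp} obtained bounded densities by inserting a cut-off into the equations and showing that it becomes inactive in the limit. The proof in \cite{la}, the only one we know for pressures satisfying \eqref{sing}, cuts off both small and large densities. It uses two nested fixed point arguments, the Bogovskii operator and $L^p$ regularity for the Lam\'e system. It then tracks how $\|G\|_\infty$ depends on the cut-off levels, and removes the cut-off by estimating level sets of the approximate densities.

None of these steps is needed below. We approximate by moving the fluid with the solenoidal part of $\varrho\bv$. The approximate continuity equation gives $\IO b(\varrho)\dv\bv\le0$ for all non-decreasing $b$, so that $G$ controls the pressure in every $L^p$ with $p<\infty$. This closes the estimates in one step, and condition \eqref{sing} is exactly what Minty's argument needs to identify the pressure. The pointwise bounds come last, when there are no error terms left.

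Most ingredients are known. Artificial diffusion, renormalisation \cite{dl} and the use of $G$ both for compactness and for higher integrability belong to the theory in \cite{li2,ns}. Minty's argument \cite{mi} is also used in \cite{la}, and our last step is a rigorous form of the a priori computation in \cite[Proposition 1.6]{la}. A viscous approximation for the Stokes problem with a general pressure law is studied in \cite{fgl}. Adapting the convective term to the diffusive mass flux is familiar from \cite{fnp,fv}. To treat boundaries which are only $C^2$, we subtract a transport derivative from $G$ (Lemma \ref{corr}). The idea of absorbing such a derivative into the density appears in the evolutionary theory \cite{vk}, and the algebra in that lemma is close to that of the transport commutator of Fan, Jiang, Li and L\"u \cite[Section 2.1]{fjll}.

\subsection{Statement of results}

In addition to \eqref{sing}, we assume that for some $\gamma>1$ and $a,\varrho_1>0$
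\begin{equation}\label{growth}
\pi\in C(0,\infty)\text{ is non-decreasing},\qquad \pi(s)\ge as^\gamma\quad\text{for }s\ge\varrho_1 .
\end{equation}
Let $\bn$ and $\bt$ be the outer normal and the tangent to $\partial\Omega$, and let a bar denote the mean value over $\Omega$. Given a friction coefficient $f$ and a mean density $h$, we require
\begin{equation}\label{bc}
\bv\cdot\bn=0,\quad \bn\cdot\mathbb T\bt+f\,\bv\cdot\bt=0\quad\text{on }\partial\Omega,\qquad \bar\varrho=h .
\end{equation}
We write $\|\cdot\|_p$ and $\|\cdot\|_{k,p}$ for the norms of $L^p(\Omega)$ and $W^{k,p}(\Omega)$, and set
\begin{gather*}
V=\{\bu\in W^{1,2}(\Omega)^2:\ \bu\cdot\bn=0\text{ on }\partial\Omega\},\\
A(\bu,\bp)=\IO\big(2\mu\,\D(\bu):\D(\bp)+\nu\dv\bu\,\dv\bp\big)+\IB f\,\bu\cdot\bp .
\end{gather*}

\begin{definition}
A weak solution of \eqref{NS}, \eqref{bc} is a pair $(\varrho,\bv)\in L^1\times V$ such that $\varrho>0$ a.e., $\bar\varrho=h$, the functions $\pi(\varrho)$ and $\varrho|\bv|^2$ are integrable, and
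\begin{gather}
\IO\varrho\bv\cdot\nabla\eta=0,\label{wmass}\\
A(\bv,\bp)=\IO\big(\pi(\varrho)\dv\bp+\varrho\bv\otimes\bv:\nabla\bp+(\varrho\bF+\bG)\cdot\bp\big)\label{wmom}
\end{gather}
for all $\eta\in C^1(\overline\Omega)$ and $\bp\in V\cap C^1(\overline\Omega)^2$.
\end{definition}

\begin{theorem}\label{main}
Let $\partial\Omega$ be of class $C^2$. Suppose that $\mu>0$, $2\mu+3\nu>0$, $f\ge0$, $h>0$, $\bF,\bG\in L^\infty$, and that \eqref{sing} and \eqref{growth} hold. If $f=0$, suppose that $\Omega$ is not rotationally symmetric. Then there is a weak solution with
\begin{equation}\label{reg}
\bv\in W^{1,p}\quad\text{for all }p<\infty,\qquad \varrho\in L^\infty,\qquad 1/\varrho\in L^\infty .
\end{equation}
Whenever $\|G\|_\infty$ is finite, it satisfies
\begin{equation}\label{bounds}
\min\pi^{-1}(-\|G\|_\infty)\le\varrho\le\max\pi^{-1}(\|G\|_\infty)\quad\text{a.e.\ in }\Omega .
\end{equation}
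The norm $\|G\|_\infty$ is finite if $\partial\Omega$ is of class $C^{2,\alpha}$ for some $\alpha\in(0,1)$.
\end{theorem}

This is \cite[Theorem 1.2]{la}, without the assumption $\pi\in C^1$ and with two provisos that are not in the statement given there. Both are unavoidable. First, if $f=0$ and $\Omega$ is rotationally symmetric, there may be no solution at all. The proof in \cite{la} then works with fields orthogonal to the rigid rotation, and ours applies in that setting too. Second, in a $C^2$ domain it can happen that every solution satisfying \eqref{reg} has $\|G\|_\infty=\infty$. Then \eqref{bounds} says nothing, but the two-sided bound in \eqref{reg} still holds.

We prove the basic estimate in the next subsection, construct approximate solutions in Section \ref{sapp} and finish the proof in Section \ref{slim}. Section \ref{srem} justifies the two provisos and is not used in the proof.

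\subsection{A priori estimates}

Constants $C$ may depend on the data and on the exponents in use. They depend on the forces only through upper bounds for $\|\bF\|_\infty$ and $\|\bG\|_\infty$. We put $p'=p/(p-1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. We need the following classical facts; see \cite{ss} for (a) and \cite[Chapter 2]{gr} for (b).

\begin{theorem}[Laplace operator]\label{lap}
Let $\Omega$ be a bounded $C^2$ domain and $1<p<\infty$.
\begin{itemize}
\item[(a)] For $\bk\in L^p(\Omega)^2$ there is a unique $N\bk\in W^{1,p}$ of mean zero such that the Helmholtz projection $\HP\bk=\bk-\nabla N\bk$ satisfies $\IO\HP\bk\cdot\nabla\eta=0$ for all $\eta\in W^{1,p'}$. Moreover $\|N\bk\|_{1,p}\le C\|\bk\|_p$.
\item[(b)] For $\xi\in L^p$, the Neumann problem $\Delta\psi=\xi-\bar\xi$, $\partial_\bn\psi=0$, $\bar\psi=0$ and the Dirichlet problem $\Delta\zeta=\xi$, $\zeta|_{\partial\Omega}=0$ are uniquely solvable in $W^{2,p}$, and $\|\psi\|_{2,p}+\|\zeta\|_{2,p}\le C\|\xi\|_p$.
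\end{itemize}
\end{theorem}

Every $\bu\in V$ has the form $\nabla\psi+\nabla^\perp\zeta$ with $\partial_\bn\psi=0$ and $\zeta$ locally constant on $\partial\Omega$. Hence (b) gives the usual div--curl estimate
\begin{equation}\label{divcurl}
\|\bu\|_{1,p}\le C\big(\|\dv\bu\|_p+\|\curl\bu\|_p+\|\bu\|_{1,2}\big),\qquad \bu\in V,\quad 2\le p<\infty .
\end{equation}

We also use two standard properties of $A$. Since $\mu>0$ and $\mu+\nu>0$, its volume part dominates $\|\D(\bu)\|_2^2$. A nonzero rigid motion cannot vanish on $\partial\Omega$, and it lies in $V$ only if $\Omega$ is rotationally symmetric. So $A$ is coercive on $V$ by Korn's inequality. Next, let $\chi$ be the curvature of $\partial\Omega$, defined by $\partial_{\bt}\bn=\chi\bt$. For $\bu,\bp\in V$ we have $\IO(\dv\bu\,\dv\bp-\partial_iu_j\,\partial_j\varphi_i)=\IB\chi\,\bu\cdot\bp$ by \cite[Theorem 3.1.1.1]{gr}, and therefore
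\begin{equation}\label{Aform}
A(\bu,\bp)=\IO\big(\lambda\dv\bu\,\dv\bp+\mu\curl\bu\,\curl\bp\big)+\IB\beta\,\bu\cdot\bp,\qquad \beta=f-2\mu\chi\in C(\partial\Omega).
\end{equation}

All our momentum equations will have the form
\begin{equation}\label{M}
A(\bu,\bp)=\IO\big(P\dv\bp+\bg\cdot\bp\big)\qquad\text{for all }\bp\in V .
\end{equation}
With $G=P-\lambda\dv\bu$ and $\omega=\curl\bu$, formula \eqref{Aform} turns this into
\begin{equation}\label{flux}
\IO\big(G\dv\bp-\mu\,\omega\curl\bp\big)=\IB\beta\,\bu\cdot\bp-\IO\bg\cdot\bp .
\end{equation}

\begin{lemma}\label{lin}
Let $2<p<\infty$ and $\frac1r=\frac12+\frac1p$. If $\bu\in V$, $P\in L^2$ and $\bg\in L^r$ satisfy \eqref{M}, then
\[
\|G-\bar G\|_p+\|\omega\|_p\le C\big(\|\bu\|_{1,2}+\|\bg\|_r\big).
\]
\end{lemma}

\begin{proof}
We have the embedding $W^{1,p'}\subset L^{r'}$ and the traces $W^{1,2}\to L^p(\partial\Omega)$ and $W^{1,p'}\to L^{p'}(\partial\Omega)$. So the right-hand side of \eqref{flux} is bounded by $C(\|\bu\|_{1,2}+\|\bg\|_r)\|\bp\|_{1,p'}$. Given $\xi\in L^2$, take $\bp=\nabla\psi$ and then $\bp=\nabla^\perp\zeta$, with $\psi,\zeta$ from Theorem \ref{lap}(b). Both fields lie in $V$ and satisfy $\|\bp\|_{1,p'}\le C\|\xi\|_{p'}$. The left-hand side of \eqref{flux} equals $\IO(G-\bar G)\xi$ for the first and $-\mu\IO\omega\xi$ for the second. The claim follows by duality.
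\end{proof}

The next proposition is the only nonlinear estimate of the proof. It serves both for the fixed point argument and for the limit.

\begin{proposition}\label{est}
Let $\eps,t\in[0,1]$. Let $0\le\varrho\in L^\infty$ satisfy $\bar\varrho=h$ and $\eps+\operatorname{ess\,inf}\varrho>0$. Suppose that $\bu\in V$ solves \eqref{M} with
\[
P=\pi(\varrho+\eps),\qquad \bg=\varrho\bF+\bG-t^2\,\HP(\varrho\bu)\cdot\nabla\bu ,
\]
and that
\begin{equation}\label{mono}
\IO b(\varrho)\dv\bu\le0\quad\text{for every continuous non-decreasing }b\colon[0,\infty)\to\R .
\end{equation}
Then $\|\bu\|_{1,p}+\|\varrho\|_p+\|P\|_p\le C$ for each $p<\infty$, with $C$ independent of $\eps$ and $t$.
\end{proposition}

\begin{proof}
It suffices to treat $p>2$ so large that $\theta=1/(p-1)$ satisfies $1+3\theta<\gamma$. Put
\[
R=\|\varrho\|_{\gamma p},\qquad L=\|\varrho\|_{p'} .
\]
Since the mass is fixed, $R,L\ge1/C$ and $L\le\|\varrho\|_1^{1-\theta}\|\varrho\|_p^\theta\le CR^\theta$. Note that in \eqref{mono} we may take for $b(\varrho)$ any continuous non-decreasing function of $P$.

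\emph{The velocity.} Take $\bp=\bu$ in \eqref{M}. The convective term drops out, because $\IO\HP(\varrho\bu)\cdot\nabla|\bu|^2=0$. Also $\IO P\dv\bu\le0$. Thus $\|\bu\|_{1,2}^2\le CL\|\bu\|_p$, and by the Sobolev and H\"older inequalities
\[
\|\bu\|_{1,2}\le CL,\qquad
\|\bg\|_r\le CR+C\|\varrho\|_{\gamma p}\|\bu\|_{\gamma'p}\|\nabla\bu\|_2\le CRL^2 ,
\]
with $r$ as in Lemma \ref{lin}. That lemma gives $\|G-c\|_p+\|\omega\|_p\le CRL^2$, where $c=\bar G$.

\emph{The oscillation of the pressure.} Take $b(\varrho)=|P-c|^{p-2}(P-c)$ in \eqref{mono}. Since $\lambda\dv\bu=(P-c)-(G-c)$ and $\lambda>0$, H\"older's inequality yields
\begin{equation}\label{PG}
\|P-c\|_p\le\|G-c\|_p .
\end{equation}

\emph{The mean of the pressure.} For any constant $k>0$ we have $(\varrho-k)(P-\pi(k+\eps))\ge0$. Integrating, we get
\[
|\Omega|\,(k-h)\big(c-\pi(k+\eps)\big)\le\IO(\varrho-k)(P-c)\le\|\varrho-k\|_{p'}\|P-c\|_p .
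\]
The choices $k=2h$ and $k=h/2$ give $|c|\le CRL^3$. Hence $\|P\|_p\le CRL^3$.

\emph{Conclusion.} By \eqref{growth}, $a\varrho^\gamma\le C+|P|$. Therefore
\[
R^\gamma\le C(1+\|P\|_p)\le CRL^3\le CR^{1+3\theta},
\]
and so $R\le C$. This bounds $\varrho$, $P$, $G$ and $\omega$ in $L^p$, and \eqref{divcurl} bounds $\bu$ in $W^{1,p}$.
\end{proof}

\section{Approximation}\label{sapp}

Fix $0<\eps\le1$. We add diffusion to the continuity equation,
\begin{equation}\label{amass}
\IO(\varrho\bv-\eps\nabla\varrho)\cdot\nabla\eta=0\qquad\text{for all }\eta\in W^{1,2},
\end{equation}
and we ask that $\bv$ solve \eqref{M} with
\begin{equation}\label{adata}
P=\pi(\varrho+\eps),\qquad \bg=\varrho\bF+\bG-\HP(\varrho\bv)\cdot\nabla\bv .
\end{equation}
Equation \eqref{amass} just says that $\HP(\varrho\bv)=\varrho\bv-\eps\nabla\varrho$.

\begin{theorem}\label{approx}
This problem has a solution $(\varrho,\bv)\in W^{1,4}\times V$ with $\varrho\ge0$ and $\bar\varrho=h$. It satisfies \eqref{mono} and the bounds of Proposition \ref{est}, with $\bu=\bv$.
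\end{theorem}

We use the Leray--Schauder theorem in Schaefer's form \cite[Theorem 11.3]{gt}: a continuous compact map $T$ of a Banach space into itself has a fixed point if the solutions of $x=tT(x)$, $0<t\le1$, form a bounded set.

Call a smooth function $b$ on $[0,\infty)$ \emph{admissible} if $b(0)=0$ and $0\le b'\in C_c^\infty(0,\infty)$. For such $b$ put $B(s)=\int_0^sb'(y)\,y^{-1}\,dy$. Then, for $0\le\sigma\in W^{1,2}$,
\begin{equation}\label{chain}
\sigma\nabla B(\sigma)=\nabla b(\sigma).
\end{equation}

\begin{proof}[Proof of Theorem \ref{approx}]
Given $(\sigma,\bv)\in X=W^{1,4}\times V$, put $\varrho=\max(h+\sigma,0)$ and define $P$ and $\bg$ by \eqref{adata}. Let $\bu\in V$ be the solution of \eqref{M} given by the Lax--Milgram lemma, and set
\[
T(\sigma,\bv)=\big(\eps^{-1}N(\varrho\bv),\ \bu\big).
\]
If $(\sigma_j,\bv_j)\rightharpoonup(\sigma,\bv)$ in $X$, then $\varrho_j\to\varrho$ and $P_j\to P$ uniformly, and $\varrho_j\bv_j\to\varrho\bv$ in $L^4$. Consequently $\bg_j\to\bg$ weakly in $L^{4/3}$, hence strongly in $V^*$. Thus $T$ takes weakly convergent sequences to strongly convergent ones. As $X$ is reflexive, $T$ is continuous and compact.

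Suppose that $(\sigma,\bv)=tT(\sigma,\bv)$ with $0<t\le1$. Then $\bv=t\bu$, $\bar\sigma=0$ and
\[
\eps\IO\nabla\sigma\cdot\nabla\eta=t\IO\varrho\bv\cdot\nabla\eta\qquad\text{for all }\eta\in W^{1,2}.
\]
For $\eta=\min(h+\sigma,0)$ the right-hand side vanishes, so this $\eta$ is constant. It is zero, because $h+\sigma$ has positive mean. Hence $\varrho=h+\sigma$ and $\bar\varrho=h$. For admissible $b$, the choice $\eta=B(\varrho)$ and \eqref{chain} give
\[
0\le\eps\IO B'(\varrho)|\nabla\varrho|^2=t\IO\bv\cdot\nabla b(\varrho)=-t^2\IO b(\varrho)\dv\bu .
\]
On a bounded interval, every continuous non-decreasing function is, up to an additive constant, a uniform limit of admissible ones. Since $\IO\dv\bu=0$, we obtain \eqref{mono}.

So Proposition \ref{est} applies to $(\varrho,\bu)$. It gives $\|\bv\|_{1,2}\le C$ and $\|\sigma\|_{1,4}\le C\eps^{-1}\|\varrho\bv\|_4\le C\eps^{-1}$, uniformly in $t$. Therefore $T$ has a fixed point, and the above argument with $t=1$ shows that it has the stated properties.
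\end{proof}

\section{Passage to the limit}\label{slim}

We now mark the approximate solutions and the associated quantities with the index $\eps$. Along a sequence $\eps\to0$ we have, for all $p<\infty$,
\[
\varrho_\eps\rightharpoonup\varrho,\quad P_\eps\rightharpoonup P\quad\text{in }L^p,\qquad
\bv_\eps\rightharpoonup\bv\quad\text{in }W^{1,p},\qquad \bv_\eps\to\bv\quad\text{uniformly}.
\]
Clearly $\varrho\ge0$, $\bar\varrho=h$ and $\bv\in V$. The fields $\bmm_\eps=\HP(\varrho_\eps\bv_\eps)=\varrho_\eps\bv_\eps-\eps\nabla\varrho_\eps$ are bounded in $L^p$ and tend to $\varrho\bv$ in distributions. So they converge weakly in $L^p$, and \eqref{amass} gives \eqref{wmass} for all $\eta\in W^{1,2}$. In the same way,
\[
\bmm_\eps\cdot\nabla\bv_\eps=\dv(\bmm_\eps\otimes\bv_\eps)\rightharpoonup\dv(\varrho\bv\otimes\bv)=\varrho\bv\cdot\nabla\bv\quad\text{in }L^p .
\]
Hence $\bv$ solves \eqref{M} with the limit $P$ and with
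\begin{equation}\label{glim}
\bg=\varrho\bF+\bG-\varrho\bv\cdot\nabla\bv .
\end{equation}
By \eqref{wmass} with $\eta=\bv\cdot\bp$, this is \eqref{wmom} with $P$ in place of $\pi(\varrho)$.

It remains to identify $P$ and to bound $\varrho$. Both steps use a standard consequence of the commutator lemma (\cite[Lemma II.1]{dl}, \cite[Lemma 2.3]{li1}).

\begin{theorem}[Friedrichs lemma]
Let $\sigma\in L^2(\R^2)$ and $\bu\in W^{1,2}(\R^2)^2$, and let the index $\delta$ denote mollification. Then $\dv(\sigma_\delta\bu)-(\dv(\sigma\bu))_\delta\to0$ in $L^1(\R^2)$ as $\delta\to0$.
\end{theorem}

\begin{lemma}\label{ren}
Let $0\le\sigma\in L^2$ and $\bu\in V$ satisfy $\IO\sigma\bu\cdot\nabla\eta=0$ for all $\eta\in C^1(\overline\Omega)$. Then
\[
\int_{\{\sigma>s\}}\dv\bu=\int_{\{\sigma\le s\}}\dv\bu=0\quad\text{for all }s>0,\qquad\text{and}\qquad\IO\sigma\dv\bu=0 .
\]
\end{lemma}

\begin{proof}
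Extend $\sigma$ by zero and $\bu$ to a field in $W^{1,2}(\R^2)^2$. Then $\dv(\sigma\bu)=0$ in $\R^2$. For admissible $b$, \eqref{chain} and the Friedrichs lemma give
\[
\int_{\R^2}b(\sigma_\delta)\dv\bu=\int_{\R^2}B(\sigma_\delta)\dv(\sigma_\delta\bu)\to0 ,
\]
so $\IO b(\sigma)\dv\bu=0$. Letting $b$ tend boundedly to the indicator of $(s,\infty)$, we see that the first integral vanishes. So does the second, since $\IO\dv\bu=0$. The last identity follows by integrating the first over $s>0$.
\end{proof}

\begin{proposition}
We have $\varrho>0$ and $P=\pi(\varrho)$ a.e. Thus $(\varrho,\bv)$ is a weak solution.
\end{proposition}

\begin{proof}
Let $\psi_\eps$ solve the Neumann problem $\Delta\psi_\eps=\varrho_\eps-\varrho$. Then $\nabla\psi_\eps\to0$ weakly in $V$, hence strongly in $L^2(\Omega)$ and in $L^2(\partial\Omega)$. Taking $\bp=\nabla\psi_\eps$ in \eqref{flux} for the approximate solutions, we get $\IO G_\eps(\varrho_\eps-\varrho)\to0$. Moreover $G_\eps\rightharpoonup G=P-\lambda\dv\bv$. Using \eqref{mono} in the first step and Lemma \ref{ren} in the last, we obtain
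\begin{equation}\label{limsup}
\limsup\IO\varrho_\eps P_\eps\le\lim\IO\varrho_\eps G_\eps=\IO\varrho G=\IO\varrho P .
\end{equation}
By \eqref{sing} and \eqref{growth}, the map $s\mapsto s+\pi(s)$ is a bijection of $(0,\infty)$ onto $\R$ with Lipschitz inverse. So the equation $k+\pi(k)=\varrho+P$ defines a function $k>0$ with $k,\pi(k)\in L^2$. Monotonicity of $\pi$ and \eqref{limsup} give
\[
0\le\limsup\IO(\varrho_\eps+\eps-k)\big(P_\eps-\pi(k)\big)\le\IO(\varrho-k)\big(P-\pi(k)\big)=-\IO(\varrho-k)^2 .
\]
Hence $\varrho=k>0$ and $P=\pi(\varrho)$.
\end{proof}

For the pointwise bounds we would like $G$ to be bounded. The obstacle is the boundary term in \eqref{flux}, whose coefficient $\beta$ is merely continuous. We remove it with a solution $\Theta$ of the Neumann problem $\Delta\Theta=\kappa$, $\partial_\bn\Theta=\beta$, where $\kappa=|\Omega|^{-1}\IB\beta$. In weak form,
\begin{equation}\label{Theta}
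\IO\nabla\Theta\cdot\nabla\eta=\IB\beta\eta-\kappa\IO\eta\qquad\text{for all }\eta\in W^{1,2}.
\end{equation}
The right-hand side vanishes on constants, so it is bounded by $C\|\nabla\eta\|_1$. By the Hahn--Banach theorem it equals $\IO\bk_0\cdot\nabla\eta$ for some $\bk_0\in L^\infty$. We take $\Theta=N\bk_0$. This function lies in $W^{1,p}$ for all $p<\infty$, and in particular it is bounded.

\begin{lemma}\label{corr}
The function $H=G-\bv\cdot\nabla\Theta$ lies in $W^{1,p}$ for all $p<\infty$. In particular, it is bounded.
\end{lemma}

\begin{proof}
Let $\psi\in W^{2,2}$ with $\partial_\bn\psi=0$, and put $\bp=\nabla\psi$. Since $\curl\bp=0$, the product rule gives
\[
\nabla(\bv\cdot\bp)=\bv\,\Delta\psi+\big(2\D(\bv)-(\dv\bv)\mathbb I\big)\bp+\nabla^\perp(v_1\varphi_2-v_2\varphi_1).
\]
Both $\bv$ and $\bp$ are tangent to $\partial\Omega$, so $v_1\varphi_2-v_2\varphi_1\in W^{1,2}_0$. The last term is therefore orthogonal to $\nabla\Theta$ in $L^2$. Now express the boundary term in \eqref{flux} by \eqref{Theta} with $\eta=\bv\cdot\bp$. This gives
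\[
\IO H\Delta\psi=\IO\bk\cdot\nabla\psi=-\IO(N\bk)\,\Delta\psi,\qquad
\bk=\kappa\bv+\big(2\D(\bv)-(\dv\bv)\mathbb I\big)\nabla\Theta-\bg .
\]
By \eqref{glim}, $\bk\in L^p$ for all $p<\infty$. As $\Delta\psi$ is an arbitrary $L^2$ function of mean zero, $H+N\bk$ is constant.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{main}]
The weight $w=e^{\Theta/\lambda}$ is continuous and positive on $\overline\Omega$. We have $w\bv\in V$ and
\[
\lambda\dv(w\bv)=w\,(\lambda\dv\bv+\bv\cdot\nabla\Theta)=w\,(\pi(\varrho)-H).
\]
Apply Lemma \ref{ren} to $\sigma=\varrho/w$ and $\bu=w\bv$, whose product is $\varrho\bv$. For every $s>0$ we get
\[
\int_{\{\varrho>sw\}}w\,(\pi(\varrho)-H)=0=\int_{\{\varrho\le sw\}}w\,(\pi(\varrho)-H).
\]
If $s$ is so large that $\pi(s\min w)>\|H\|_\infty$, the first integrand is positive, so the set $\{\varrho>sw\}$ is null. If $s$ is so small that $\pi(s\max w)<-\|H\|_\infty$, the second integrand is negative, so $\{\varrho\le sw\}$ is null. This proves \eqref{reg}.

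If $G$ is bounded, the same argument with $1$ and $G$ in place of $w$ and $H$ gives \eqref{bounds}. Finally, if $\partial\Omega\in C^{2,\alpha}$, then $\beta\in C^\alpha(\partial\Omega)$, and the Schauder estimate for the Neumann problem \cite{lb} gives $\Theta\in C^{1,\alpha}(\overline\Omega)$. Hence $G=H+\bv\cdot\nabla\Theta$ is bounded.
\end{proof}

\section{Remarks on the assumptions}\label{srem}

\subsection{Symmetric domains without friction}

Let $f=0$, let $\Omega$ be a disc or an annulus centred at the origin, and put $\bz=(-x_2,x_1)$. Taking $\bp=\bz$ in \eqref{wmom} gives $\IO(\varrho\bF+\bG)\cdot\bz=0$. So there is no weak solution for $\bF=0$ and $\bG=\bz$.

As in \cite{la}, one can work instead in $V_0=\{\bu\in V:\IO\bu\cdot\bz=0\}$, where $A$ is coercive. If \eqref{M} holds for all $\bp\in V_0$, then it holds for all $\bp\in V$ with $\bg$ replaced by $\bg-\|\bz\|_2^{-2}\big(\IO\bg\cdot\bz\big)\bz$. This replacement is a bounded linear operation on every $L^p$, and it does not change $\IO\bg\cdot\bu$ for $\bu\in V_0$. Our proof therefore goes through. It yields all the conclusions of Theorem \ref{main}, with \eqref{wmom} valid for $\bp\in V_0$. The resulting pair is a weak solution exactly when the torque $\IO(\varrho\bF+\bG)\cdot\bz$ vanishes.

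\subsection{The effective viscous flux in a $C^2$ domain}

\begin{proposition}
There are data satisfying the assumptions of Theorem \ref{main}, with smooth $\pi$, for which no weak solution satisfies both \eqref{reg} and $G\in L^\infty$.
\end{proposition}

\begin{proof}
Identify $\R^2$ with $\mathbb C$. On the unit disc define holomorphic functions $q$ and $\Phi$ by
\[
q(z)=\tfrac i2\log\big(1-\log(1-z)\big),\qquad z\Phi''/\Phi'=q,\quad \Phi(0)=0,\quad\Phi'(0)=1 .
\]
The functions $\re q$ and $\log\Phi'$ are continuous on the closed disc and $|\re q|<1$, while $\im q\to\infty$ as $z\to1$. Since $\re(1+q)>0$, $\Phi$ maps the disc conformally onto a convex domain $\Omega$, which is not a disc. Its curvature $\chi\circ\Phi=(1+\re q)/|\Phi'|$ is continuous. So $\partial\Omega$ is $C^2$, and it is smooth except at $x_0=\Phi(1)$. Take $f=0$, $\bF=0$ and $\pi(s)=s^2+\log s$, and fix any admissible $\mu,\nu,h$.

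We first show that a solution with \eqref{reg} and $G\in L^\infty$ has $\bv(x_0)=0$. The proof of Lemma \ref{corr} applies to any solution with \eqref{reg}, so $\bv\cdot\nabla\Theta$ is bounded. The function $\Theta\circ\Phi+2\mu\log|\Phi'|$ has bounded Laplacian and constant normal derivative in the disc, so it is Lipschitz. Put $y=(\bv\circ\Phi)/(z\Phi')$. It follows that $\re(yq)$, which is the derivative of $\log|\Phi'|$ along the field $(\bv\circ\Phi)/\Phi'$, is bounded near $z=1$. There $y$ is continuous, and $y(1)$ is purely imaginary because $\bv$ is tangent. Since $\im q\to\infty$, we must have $y(1)=0$.

Next we choose the force. Fix a solenoidal $\bu\in V\cap C^1(\overline\Omega)^2$ with $\bu(x_0)\ne0$, for instance $\nabla^\perp$ of a defining function of $\Omega$. Let $Y$ be the space of tangent fields in $W^{1,4/3}$. It is reflexive, so $L^\infty$ is dense in $Y^*$. Choose $\bG_j\in L^\infty$ with $\bG_j\to A(\bu,\cdot)$ in $Y^*$, and $\delta_j\to0^+$ with $\delta_j\|\bG_j\|_\infty\le1$.

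Suppose that each force $\delta_j\bG_j$ admits a solution $(\varrho_j,\bv_j)$ with \eqref{reg} and bounded flux. By Lemma \ref{ren}, \eqref{mono} holds with equality. So Proposition \ref{est} with $\eps=0$ and $t=1$ bounds $\varrho_j$ in every $L^p$, $p<\infty$. Testing with $\bv_j$ gives $\|\bv_j\|_{1,2}\le C\delta_j$, so the convective term is $O(\delta_j^2)$ in $L^{4/3}\subset Y^*$. For $p=4$, the proof of Lemma \ref{lin} uses only the norm of $\bg$ in $Y^*$. Together with \eqref{PG} and \eqref{divcurl}, it gives constants $c_j$ such that
\[
\|\bv_j\|_{1,4}+\|\pi(\varrho_j)-c_j\|_4\le C\delta_j .
\]
As $\pi'\ge1$ and $\bar\varrho_j=h$, we get $\varrho_j\to h$ in $L^4$. A subsequence of $\bv_j/\delta_j$ converges weakly in $W^{1,4}$, and uniformly, to some $\bu_*\in V$. This field is solenoidal, and $A(\bu_*-\bu,\bp)=0$ for all solenoidal $\bp\in V$. Thus $\bu_*=\bu$, which contradicts $\bv_j(x_0)=0$.
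\end{proof}

The example remains valid if only $C^\infty$ test fields are allowed, as in \cite{la}. Indeed, a point has zero capacity, so smooth tangent fields vanishing near $x_0$ are dense in $V$.

\end{document}
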